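# Picard iteration for mixed stochastic differential equations: a short proof of the Mishura–Shevchenko theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishura and Shevchenko proved that a stochastic differential equation driven by a Wiener process and a possibly dependent fractional Brownian motion with $H>1/2$ has a unique solution. We prove this in about two pages by plain Picard iteration on the whole time interval. The tools are the inequalities of Young, Burkholder–Davis–Gundy and Kolmogorov, and the ordinary Gronwall lemma. The proof works in any dimension, for any adapted driver that is Hölder continuous of order greater than $1/2$, and under weaker hypotheses on the coefficients.

## 1. The result

Fix $T>0$ and a filtered probability space satisfying the usual conditions. Let $W$ be an $(\mathcal F_t)$-Wiener process, $Z$ a continuous adapted process, and $\xi$ an $\mathcal F_0$-measurable random vector. Nothing is assumed about the dependence between $W$ and $Z$. We study

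$$
X_t=\xi+\int_0^t a(s,X_s)\,ds+\int_0^t b(s,X_s)\,dW_s+\int_0^t c(s,X_s)\,dZ_s,\qquad t\in[0,T]. \tag{1}
$$

The $dW$ integral is Itô's and the $dZ$ integral is pathwise. The coefficients are Borel functions satisfying the following hypotheses, for some $K>0$ and $\beta\in(0,1]$.

**(H1)** The functions $a,b,c$ are $K$-Lipschitz in $x$ and are bounded in norm by $K(1+|x|)$.

**(H2)** The function $c$ is differentiable in $x$, and
$$
|c(t,x)-c(s,x)|\le K|t-s|^\beta,\qquad |\partial_xc(t,x)-\partial_xc(s,y)|\le K\big(|t-s|^\beta+|x-y|\big).
$$

Up to the value of $K$, hypotheses (A)–(E) of [MS11] consist of (H1), (H2) and two further conditions: $b$ is bounded, and $a,b$ are $\beta$-Hölder in $t$. We use neither further condition. Without them, the main theorem of that paper [MS11, Theorem 4.1] reads as follows. Put
$$
Q_\theta(f)=\sup_{t\le T}\Big(|f_t|+\int_0^t\frac{|f_t-f_s|}{(t-s)^{1+\theta}}\,ds\Big).
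$$

**Theorem 1.** *Let all processes be real valued. Let $Z=B^H$ be an adapted fractional Brownian motion with $H\in(1/2,1)$, and understand the $dZ$ integral in the generalized Lebesgue–Stieltjes sense. Assume (H1) and (H2) with $\beta>1-H$.*

*Then (1) has a continuous adapted solution with $Q_\theta(X)<\infty$ a.s. for every $\theta\in(1-H,\beta\wedge\frac12)$. It is unique among continuous adapted solutions with $Q_\theta(X)<\infty$ a.s. for some $\theta>1-H$.*

We prove a more general statement, in which $X$, $W$ and $Z$ have arbitrary finite dimensions and the $dZ$ integral is a Riemann–Stieltjes integral.

**Theorem 2.** *Let $Z$ have $\gamma$-Hölder paths, where $\gamma\in(1/2,1]$. Assume (H1) and (H2) with $\beta>1-\gamma$.*

*Then, up to indistinguishability, (1) has exactly one adapted solution whose paths are Hölder of some order greater than $1-\gamma$. Its paths are Hölder of every order less than $1/2$. The Picard iterates started from $\xi$ converge to it a.s. in the $\alpha$-Hölder norm, for every $\alpha\in(1-\gamma,\beta\wedge\frac12)$.*

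Sections 4 and 5 prove Theorem 2. Section 6 deduces Theorem 1.

## 2. Earlier proofs, and what is new

Kubilius [Ku] treated time-independent coefficients with zero drift. Guerra and Nualart [GN] treated independent $W$ and $B^H$. For the general dependent case I know of three proofs.

* Mishura and Shevchenko [MS11] show that the Euler approximations form a Cauchy sequence. In [MS12] they use this result to remove the boundedness of $b$.
* Shevchenko [Sh] mollifies $Z$ and invokes the existence theorem for Itô equations with random coefficients. He then passes to the limit using an a priori estimate and a stability estimate in the driver. This is the simplest earlier proof I know. It also covers delays and locally Lipschitz coefficients.
* Da Silva, Erraoui and Essaky [SEE] combine tightness of Euler approximations with pathwise uniqueness and the Gyöngy–Krylov lemma. They allow some non-Lipschitz $a$ and $b$.

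All three work with fractional derivatives, multiple integrals with singular kernels, and a singular Gronwall lemma, following Nualart and Răşcanu [NR].

Fixed point arguments are available for rough stochastic differential equations, by Friz, Hocquet and Lê [FHL] and by Dause, Friz and Pieper [DFP]. They rest on conditional moment norms and stochastic sewing, and they take the rough driver to be deterministic. In (1) we cannot freeze $Z$ by conditioning on it, because $W$ need not remain a Wiener process.

The obstacle to Itô's method [It] is that $x\mapsto c(\cdot,x)$ is only locally Lipschitz in the Hölder norm, and the Picard iterates have no evident common pathwise bound. Two observations remove it.

1. **Itô's basic inequality holds for the mixed integral, with no singular kernel.** This follows from summing one geometric series (Lemma 3).
2. **No common bound on the iterates is needed.** Moment bounds show that the constant in the $n$-th step of the iteration is a.s. $O(\sqrt n)$. The product of these constants is of order $C^n\sqrt{n!}$, while the iteration gains a factor $1/n!$.

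The resulting proof of Theorem 2 uses no fractional calculus, discretization, mollification, compactness or stochastic sewing. It does not truncate the coefficients or patch local solutions, and it invokes no earlier existence theorem.

The contribution is this proof and, as far as I know, the almost sure convergence of the Picard iterates for (1). Unique solvability in the generality of Theorem 2 is essentially contained in [Sh]. The further extensions in [Sh] and [SEE] are not treated here.

Several ingredients are borrowed. Stopping on running norms is as in [MS11]. The martingale half of Lemma 3 is standard and appears in similar form in [MS12] and [Sh]. Estimate (6) is a form of [NR, Lemma 7.1], and is reproved below. Young's inequality was used for moment bounds on mixed equations in [MSS].

## 3. Notation and tools

Fix $\alpha\in(1-\gamma,\beta\wedge\frac12)$. For a continuous path $f$ write
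$$
[f]_{\theta,t}=\sup_{0\le r<s\le t}\frac{|f_s-f_r|}{(s-r)^\theta},\qquad \|f\|_t=\sup_{s\le t}|f_s|+[f]_{\alpha,t},
$$
with $[f]_{\theta,0}=0$. Note that $\|fg\|_t\le\|f\|_t\|g\|_t$. Let $\mathcal H$ be the set of continuous adapted processes with $\|X\|_T<\infty$ a.s. Constants $C$ are nonrandom and depend only on $K$, $T$, the exponents and the dimensions.

We use three classical facts.

**Young's inequality** [Yo; FV, Chapter 6]. If $h$ is $\alpha$-Hölder and $z$ is $\gamma$-Hölder, with $\alpha+\gamma>1$, then the Riemann–Stieltjes integral exists and
$$
\Big|\int_s^t h\,dz\Big|\le C\,\|h\|_t\,[z]_{\gamma,t}\,(t-s)^\gamma .
$$
As a limit of Riemann sums, the integral is adapted when $h$ and $z$ are.

**The Burkholder–Davis–Gundy inequality** [RY, Chapter IV, §4]. For $p\ge2$ and progressive $g$ with $\int_0^T|g_r|^2dr<\infty$ a.s.,
$$
E\Big|\int_s^t g\,dW\Big|^p\le C\,E\Big(\int_s^t|g_r|^2dr\Big)^{p/2}.
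$$

**Kolmogorov's criterion** [FV, Appendix A]. Let $p>1$, and let $J$ be continuous with $J_0=0$ and $E|J_t-J_s|^p\le M|t-s|^{1+\varepsilon}$ for all $s,t\in[0,T]$. If $\alpha<\varepsilon/p$, then $E\|J\|_T^p\le CM$.

All localization is done in one way. Call $\Lambda$ a *gauge* if it is a nonnegative, nondecreasing, adapted process with $\Lambda_T<\infty$ a.s. For an integer $N\ge1$ put
$$
\tau_N(\Lambda)=\inf\{t:\Lambda_t>N\}\wedge T .
$$
This is a stopping time, since the filtration is right-continuous. We have $\Lambda_t\le N$ for $t<\tau_N(\Lambda)$, and a.s. $\tau_N(\Lambda)=T$ for all large $N$.

## 4. The basic inequality

**Lemma 3.** *Let $\varphi$ be a gauge, $g$ a progressive process, and $A$ a continuous adapted process with $A_0=0$. Suppose that*
$$
|g_t|\le\varphi_t,\qquad |A_t-A_s|\le\varphi_t\,(t-s)^{1/2}\qquad(0\le s\le t\le T).
$$
*Put $J=A+\int_0^\cdot g\,dW$. Then for every $p>4/(1-2\alpha)$ and every stopping time $\tau\le T$,*
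$$
E\|J\|_\tau^p\le C\,E\int_0^\tau\varphi_s^p\,ds. \tag{2}
$$
*Moreover, $J$ is a.s. Hölder of every order less than $1/2$.*

*Proof.* Let $S=\int_0^\tau\varphi_r^p\,dr$. For $s<t\le\tau$ and $k\ge0$, put $\delta_k=2^{-k}(t-s)$ and $t_k=t-\delta_k$. Then $t_0=s$, $t_k\uparrow t$ and $t_k-t_{k-1}=\delta_k$. Since $\varphi$ is nondecreasing,
$$
\delta_k\,\varphi_{t_k}^p\le\int_{t_k}^t\varphi_r^p\,dr\le S.
$$
Therefore
$$
|A_t-A_s|\le\sum_{k\ge1}\varphi_{t_k}\delta_k^{1/2}\le S^{1/p}\sum_{k\ge1}\delta_k^{1/2-1/p}=C\,S^{1/p}(t-s)^{1/2-1/p}.
$$
For nonrandom $s<t$, the Burkholder–Davis–Gundy and Hölder inequalities give
$$
E\Big|\int_{s\wedge\tau}^{t\wedge\tau}g\,dW\Big|^p\le C\,(t-s)^{p/2-1}E[S].
$$
Together these yield $E|J_{t\wedge\tau}-J_{s\wedge\tau}|^p\le C(t-s)^{p/2-1}E[S]$. Since $\alpha<\frac12-\frac2p$, Kolmogorov's criterion with $\varepsilon=\frac p2-2$ gives (2).

This argument works for every $\alpha\in(0,\frac12)$. Taking $\tau=\tau_N(\varphi)$ and letting $N\to\infty$ proves the last assertion. ∎

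For $X,Y\in\mathcal H$, let $\Gamma X$ denote the right side of (1), and define the gauges
$$
\zeta_t=1+|\xi|+[Z]_{\gamma,t},\qquad L_t(X,Y)=\zeta_t\,\big(1+\|X\|_t+\|Y\|_t\big).
$$

**Lemma 4.** *Let $X,Y\in\mathcal H$. Then $\Gamma X$ is well defined, adapted, and a.s. Hölder of every order less than $1/2$. In particular $\Gamma X\in\mathcal H$. For every $p>4/(1-2\alpha)$ and every stopping time $\tau\le T$,*
$$
E\|\Gamma X-\xi\|_\tau^p\le C\,E\int_0^\tau\zeta_s^p\,(1+\|X\|_s)^p\,ds, \tag{3}
$$
$$
E\|\Gamma X-\Gamma Y\|_\tau^p\le C\,E\int_0^\tau L_s(X,Y)^p\,\|X-Y\|_s^p\,ds. \tag{4}
$$

*Proof.* We have $|c(s,X_s)-c(r,X_r)|\le K|s-r|^\beta+K|X_s-X_r|$. Since $\alpha<\beta$ and $c$ has linear growth,
$$
\|c(\cdot,X)\|_t\le C(1+\|X\|_t). \tag{5}
$$
Next, $c(t,X_t)-c(t,Y_t)=G_t\,(X_t-Y_t)$, where
$$
G_t=\int_0^1\partial_xc\big(t,uX_t+(1-u)Y_t\big)\,du .
$$
By (H1), $G$ is bounded. By (H2),
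$$
|G_s-G_r|\le K\big(|s-r|^\beta+|X_s-X_r|+|Y_s-Y_r|\big).
$$
Hence
$$
\|c(\cdot,X)-c(\cdot,Y)\|_t\le\|G\|_t\|X-Y\|_t\le C\big(1+\|X\|_t+\|Y\|_t\big)\|X-Y\|_t. \tag{6}
$$

Apply Lemma 3 to $J=\Gamma X-\xi$, taking for $A$ the sum of the $ds$ and $dZ$ integrals. Both $t-s$ and $(t-s)^\gamma$ are at most $C(t-s)^{1/2}$. So (H1), Young's inequality and (5) allow the choice $\varphi_t=C\zeta_t(1+\|X\|_t)$. This gives (3) and the regularity of $\Gamma X$.

For $J=\Gamma X-\Gamma Y$, (H1), Young's inequality and (6) allow the choice $\varphi_t=CL_t(X,Y)\|X-Y\|_t$. This gives (4). ∎

## 5. Proof of Theorem 2

Fix $p>4/(1-2\alpha)$. Define $X^0\equiv\xi$ and $X^{n+1}=\Gamma X^n$. By Lemma 4, every $X^n$ lies in $\mathcal H$.

**Step 1: the iterates grow slowly.** Let $\sigma=\tau_N(\zeta)$ and
$$
v_n(t)=1+E\|X^n-\xi\|_{t\wedge\sigma}^{4p}.
$$
For $s<\sigma$ we have $\zeta_s\le N$ and $1+\|X^n\|_s\le N+\|X^n-\xi\|_s$. So (3), with exponent $4p$, gives
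$$
v_{n+1}(t)\le1+C_N\int_0^tv_n(s)\,ds,
$$
where $C_N$ does not depend on $n$. Since $v_0=1$, induction gives $v_n(t)\le e^{C_Nt}$.

The series $\sum_{n\ge1}n^{-2}\|X^n-\xi\|_\sigma^{4p}$ therefore has finite expectation, so its terms are a.s. bounded. Taking fourth roots, and recalling that $\sigma=T$ for large $N$, we obtain
$$
\sup_{n\ge1}\,n^{-1/2}\|X^n\|_T^p<\infty\quad\text{a.s.} \tag{7}
$$

**Step 2: the iterates converge.** By (7),
$$
\Lambda_t=\sup_{n\ge1}\,n^{-1/2}L_t(X^n,X^{n-1})^p
$$
is a gauge. Let $\tau=\tau_N(\Lambda)$, which does not depend on $n$, and put
$$
u_n(t)=E\|X^{n+1}-X^n\|_{t\wedge\tau}^p .
$$
For $s<\tau$ and $n\ge1$ we have $L_s(X^n,X^{n-1})^p\le N\sqrt n$. So (3) and (4) give
$$
u_0(t)\le CNT,\qquad u_n(t)\le CN\sqrt n\int_0^tu_{n-1}(s)\,ds\quad(n\ge1).
$$
By induction,
$$
u_n(t)\le CNT\,\frac{(CNt)^n}{\sqrt{n!}} .
$$
Consequently
$$
E\sum_{n\ge0}\|X^{n+1}-X^n\|_\tau\le\sum_{n\ge0}u_n(T)^{1/p}<\infty .
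$$
Since $\tau=T$ for large $N$, the series $\sum_n\|X^{n+1}-X^n\|_T$ converges a.s. The space of $\alpha$-Hölder paths is complete, so there is $X\in\mathcal H$ with $\|X^n-X\|_T\to0$ a.s.

**Step 3: the limit is a solution.** A convergent sequence is bounded, so $\Lambda'_t=\sup_nL_t(X^n,X)$ is a gauge. Let $\rho=\tau_N(\Lambda')$. For $s<\rho$ we have $\|X^n-X\|_s\le L_s(X^n,X)\le N$. By (4) and bounded convergence,
$$
E\|X^{n+1}-\Gamma X\|_\rho^p\le CN^p\,E\int_0^\rho\|X^n-X\|_s^p\,ds\longrightarrow0 .
$$
Thus $X=\Gamma X$ a.s. on $[0,\rho]$ for every $N$, and hence on $[0,T]$. By Lemma 4, $X$ is Hölder of every order less than $1/2$.

**Step 4: uniqueness.** Let $X$ and $Y$ be solutions that are Hölder of orders greater than $1-\gamma$. Choose $\alpha$ so close to $1-\gamma$ that both lie in $\mathcal H$. Let $\tau=\tau_N(L(X,Y))$ and $u(t)=E\|X-Y\|_{t\wedge\tau}^p$. By (4),
$$
u(t)\le CN^p\,E\int_0^{t\wedge\tau}\|X-Y\|_s^p\,ds\le CN^p\int_0^tu(s)\,ds .
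$$
The middle expression is at most $CN^{2p}T$, so $u$ is bounded. Gronwall's lemma gives $u=0$. Letting $N\to\infty$ shows that $X$ and $Y$ are indistinguishable. In particular, the limit in Step 2 does not depend on $\alpha$. ∎

## 6. Proof of Theorem 1

It remains to match the definitions of [MS11] with ours.

**The integrals.** Suppose the integrand and the integrator are Hölder of orders whose sum exceeds $1$. Then the generalized Lebesgue–Stieltjes integral equals the Riemann–Stieltjes integral [Zä, Theorem 4.2.1].

**The norms.** Let $0<\theta<1$ and let $f$ be continuous. If $f$ is Hölder of order greater than $\theta$, then clearly $Q_\theta(f)<\infty$. Conversely, we show that $Q=Q_\theta(f)<\infty$ implies that $f$ is $\theta$-Hölder.

For $t/2\le s<t$, put $h=t-s$ and average the inequality $|f_t-f_s|\le|f_t-f_r|+|f_s-f_r|$ over $r\in[s-h,s]$. This gives
$$
|f_t-f_s|\le h^{-1}\big((2h)^{1+\theta}+h^{1+\theta}\big)Q\le5Q\,(t-s)^\theta .
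$$
Summing along $t,t/2,t/4,\dots$ gives $|f_t-f_0|\le CQt^\theta$. So for $s<t/2$ we also have
$$
|f_t-f_s|\le2CQt^\theta\le4CQ(t-s)^\theta.
$$

**Existence.** By Kolmogorov's criterion, $B^H$ is a.s. $\gamma$-Hölder for every $\gamma<H$. Choose $\gamma$ with $\max(\frac12,1-\beta)<\gamma<H$. Theorem 2 gives a solution $X$ that is Hölder of every order less than $1/2$. By the two facts above, $X$ solves (1) in the sense of Theorem 1, and $Q_\theta(X)<\infty$ a.s. for every $\theta\in(0,\frac12)$.

**Uniqueness.** Let $Y$ be a solution in the sense of Theorem 1, with $Q_\theta(Y)<\infty$ a.s. for some $\theta>1-H$. Decreasing $\theta$ preserves finiteness, so we may assume $\theta<1$. Then $Y$ is $\theta$-Hölder. Increase $\gamma<H$, if necessary, so that $\theta>1-\gamma$. Now $X$ and $Y$ are both solutions in the sense of Theorem 2, so they are indistinguishable. ∎
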